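\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\chiloc}{\chi_{\mathrm{loc}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[Local Euler characteristics of star-shaped singularities]{Local Euler characteristics of star-shaped singularities and a sextic with big cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

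\begin{abstract}
Bruin, Ilten and Xu computed the two components of Wahl's local Euler characteristic for symmetric differentials at an $A_n$-singularity. We determine both components exactly, for every symmetric power, at every weighted homogeneous normal surface singularity with rational central curve. This includes all quotient singularities. For types $D_n$, $E_6$, $E_7$ and $E_8$ we obtain closed formulae, show that they are eventually quasi-polynomial, and evaluate their leading coefficients. As an application we give, for every $d\geq 6$, an explicit surface of degree $d$ in $\PP^3$ with ADE-singularities whose resolution has big cotangent bundle. The lowest degree previously known was $8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and local Euler characteristic}
We work over $\CC$. Let $X$ be a normal affine surface with a single singular point $s$, and let $Y\to X$ be a resolution with exceptional locus $E$. Wahl's local Euler characteristic \cite{Wah} of $S^m\Omega_Y$ is $\chiloc(s,m)=\chi^0(s,m)+\chi^1(s,m)$, where
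\[
\chi^0(s,m)=\dim \frac{H^0(Y\setminus E,S^m\Omega_Y)}{H^0(Y,S^m\Omega_Y)},\qquad
\chi^1(s,m)=\dim H^1(Y,S^m\Omega_Y).
\]
Global applications need the two components separately. For a quotient singularity with its minimal resolution, put
\[
\eta(s)=\liminf_{m\to\infty}\frac{6\chi^1(s,m)}{m^3}.
\]
Suppose that a surface $Y$ of general type is the minimal resolution of a projective surface $X$ with quotient singularities. The criterion of Asega, de Oliveira and Weiss \cite[Theorem~1.1]{ADW1}, whose method goes back to \cite{BO}, says that $\Omega_Y$ is big as soon as
\begin{equation}\label{E:criterion}
\sum_{s\in\operatorname{Sing}X}\eta(s)>c_2(Y)-c_1^2(Y).
\end{equation}
In that case $Y$ contains only finitely many curves of genus $0$ or $1$, by Bogomolov \cite{Bog}. If $X\subset\PP^3$ has degree $d$ and only ADE-singularities, the right-hand side equals $4d^2-10d$.

Bruin, Ilten and Xu \cite{BIX} computed $\chiloc$ and $\chi^0$ for $A_n$-singularities, using the action of a two-dimensional torus. We treat singularities on which only a one-dimensional torus need act. Those of type $E$ turn out to contribute more to \eqref{E:criterion} per exceptional curve than those of type $A$, and this allows us to reach degree $6$.

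\subsection{Local Euler characteristics at star-shaped singularities}\label{S:results}
Let $(X,s)$ be a weighted homogeneous normal surface singularity whose star-shaped resolution $Y$ has a rational central curve $E_0$. Write $E_0^2=-b$. The arms are described by coprime pairs $(p_a,q_a)$ with $0\leq q_a<p_a$, for $a=1,\dots,N$. Counted from $E_0$, the curves of arm $a$ have self-intersections $-b_{a1},\dots,-b_{a\ell_a}$, where $p_a/q_a=[b_{a1},\dots,b_{a\ell_a}]$ is the Hirzebruch--Jung expansion. We allow empty arms, with $(p_a,q_a)=(1,0)$ and $\ell_a=0$, so we may assume $N\geq3$. Negative definiteness of $E$ means that
\[
e=b-\sum_a q_a/p_a>0.
\]
The minimal resolution of every quotient singularity is of this form. Define
\begin{gather*}
(\alpha_{a0},\beta_{a0})=(0,-1),\qquad(\alpha_{a1},\beta_{a1})=(1,0),\\
(\alpha_{a,j+1},\beta_{a,j+1})=b_{aj}(\alpha_{aj},\beta_{aj})-(\alpha_{a,j-1},\beta_{a,j-1})\qquad(1\leq j\leq\ell_a).
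\end{gather*}
The last of these pairs is $(p_a,q_a)$.

Our answer is expressed through an elementary function. We write $t_+=\max\{t,0\}$.

\begin{definition}\label{D:h}
Let $B\in\ZZ$, and let $T=(T_1,\dots,T_N)$ be a tuple of non-empty finite multisets of integers. For $i\geq0$ put
\[
c_a(i)=\min\Big\{c\in\ZZ:\sum_{t\in T_a}(t-c)_+\leq i\Big\},\qquad d_i=B-(N-2)i-\sum_ac_a(i).
\]
In particular $d_0=B-\sum_a\max T_a$. Set $h(r,B,T)=0$ for $r<0$, and for $r\geq0$ set
\[
h(r,B,T)=\begin{cases}
\displaystyle\max_{-1\leq r'\leq r}\ \sum_{i=0}^{r'}(d_i+1)& d_0\geq0,\\[3ex]
h\big(r+d_0,\,B+(N-2)d_0,\,\widetilde T\big)&d_0<0.
\end{cases}
\]
Here $\widetilde T_a$ is obtained from $T_a$ by adding $d_0$ to one copy of its largest element. The recursion terminates because it lowers $r$.
\end{definition}

Let $\langle M,\alpha\rangle$ be the multiset of $\alpha$ integers that have sum $M$ and differ from each other by at most $1$. Given $m\geq0$ and $k\in\ZZ$, put
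\begin{gather*}
r_k=\min\{m,k\},\qquad B_k=bk+(N-2)m,\\
T_{k,a}=\biguplus_{j=1}^{\ell_a+1}\langle m+\beta_{aj}k,\alpha_{aj}\rangle,\qquad T'_{k,a}=\langle m+q_ak,p_a\rangle,\\
\nu_k=\sum_{a=1}^N\sum_{j=1}^{\ell_a}\sum_{n=0}^m\#\big\{(i,l)\in\ZZ_{\geq0}\times\ZZ_{\geq1}:\alpha_{a,j+1}(i+n)+\alpha_{aj}(l+n-m)=k\big\}.
\end{gather*}
The following theorem is proved in Section~\ref{S:proof_main}.

\begin{theorem}\label{T:main}
For every singularity $s$ as above and every $m\geq0$,
\begin{align*}
\chi^0(s,m)&=\sum_{k\in\ZZ}\Big(h(m,B_k,T'_k)-h(r_k,B_k,T_k)\Big),\\
\chi^1(s,m)&=\sum_{k\in\ZZ}\Big(h(r_k,B_k,T_k)+\nu_k-\sum_{i=0}^{r_k}(bk-2m+2i+1)\Big).
\end{align*}
The summands are the dimensions of the parts of weight $k$. They vanish when $|k|$ exceeds both $m\max_ap_a$ and $N(m+1)/e$. In particular $\chi^0$, $\chi^1$ and $\chiloc$ depend only on the resolution graph, and not on the points at which the arms meet $E_0$.
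\end{theorem}

For types $D$ and $E$ the recursion can be eliminated. The singularities $D_\mu$, $E_6$, $E_7$, $E_8$ have $b=2$, $q_a=p_a-1$ and, respectively,
\[
(p_1,p_2,p_3)=(2,2,\mu-2),\ (2,3,3),\ (2,3,4),\ (2,3,5).
\]
For $i,n,l\geq0$ define
\begin{gather*}
\gamma_p(i,n)=\min_{1\leq j\leq p}\frac{2(i+jn)}{j(2p+1-j)},\\
\theta(l)=1-l+\sum_{a=1}^3\Big\lfloor\frac l{p_a}\Big\rfloor,\qquad
\psi(i,n)=1-i-n+\sum_{a=1}^3\lfloor\gamma_{p_a}(i,n)\rfloor.
\end{gather*}
The next two theorems are proved in Section~\ref{S:DE}.

\begin{theorem}\label{T:DE}
If $s$ is of type $D$ or $E$, then for all $m\geq0$,
\begin{align*}
\chi^0(s,m)&=\sum_{n=-\lfloor m/2\rfloor}^{(p_3-1)m}\ \sum_{l=|n|}^{m+n}\theta(l)\ -\sum_{n=0}^{(p_3-1)m}\max_{0\leq r\leq m}\sum_{i=0}^r\psi(i,n),\\
\chiloc(s,m)&=\frac12\Big(\sum_{a=1}^3\chiloc(A_{2p_a-1},m)-\chiloc(A_1,m)\Big).
\end{align*}
\end{theorem}

The terms on the right of the second formula are the explicit quasi-polynomials of \cite{BIX}.

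\begin{theorem}\label{T:eta}
If $s$ is of type $D$ or $E$, then $\chi^0(s,m)$ and $\chi^1(s,m)$ agree with quasi-polynomials for large $m$, and $\chi^1(s,m)=\frac16\eta(s)m^3+O(m^2)$. We have
\begin{gather*}
\eta(E_6)=\frac{44}7,\qquad\eta(E_7)=\frac{276}{37},\qquad\eta(E_8)=\frac{95}{11},\\
\eta(D_\mu)=\mu+1-\sum_{i=1}^{j-1}\frac2{i^2(i+1)^2}-\frac{2(j+1)^2}{j^2(2\mu+3-j)},
\end{gather*}
where $j$ is the least positive integer with $j(j+3)\geq2\mu+2$.
\end{theorem}

For instance $\eta(D_4)=4$, $\eta(D_5)=229/45$ and $\eta(D_6)=166/27$. In type $A$ one has $\eta(A_n)<n$ for all $n$ by \cite[Corollary~2.11]{ADW1}, and $\eta(A_2)=67/36$ by \cite[Theorem~2]{ADW2}.

\subsection{Applications to surfaces of low degree}
In coordinates $(x:y:z:w)$ on $\PP^3$, and with an auxiliary variable $V$, put
\begin{gather*}
P=x^2+y^2,\qquad A=2xy,\qquad Q=x^2-y^2,\qquad q=7x^2-4xy-y^2,\\
\Phi(V)=V^3+PV^2+(2AQ-A^2)V+PA^2,\\
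L(V)=(13+5\sqrt5)V-4P,\qquad c=(5\sqrt5-11)/1458.
\end{gather*}
Consider the surfaces
\[
X_6\colon\ \Phi(q+w^2)=c\big(L(q+w^2)+z^2\big)^3,\qquad
X_d\colon\ w^d=\prod_{i=1}^d(x-iy+i^2z)\quad(d\geq7).
\]

\begin{theorem}\label{T:big}
For every $d\geq6$, the degree $d$ surface $X_d$ has only ADE-singularities, and its minimal resolution has big cotangent bundle. The sextic $X_6$ satisfies \eqref{E:criterion}, whereas no quintic with ADE-singularities does.
\end{theorem}

The proof is in Section~\ref{S:surfaces}. By simultaneous resolution, a smooth surface in $\PP^3$ of any degree $d\geq6$ is therefore deformation equivalent to a surface with big cotangent bundle. For $d\leq4$ this fails, as the surfaces are not of general type. We do not decide whether it holds for $d=5$.

\subsection{Literature}
The case of a node was studied by Bogomolov--de Oliveira \cite{BO} and settled by Bruin--Thomas--V\'arilly-Alvarado \cite{BTV}. Type $A_n$ is treated in \cite{BIX} and, independently, by Asega--de Oliveira--Weiss \cite{ADW2}. For quotient singularities the sum $\chiloc$ is given by Blache's orbifold Riemann--Roch theorem \cite{Bla}, and the second formula of Theorem~\ref{T:DE} is a simple consequence of it. That theorem does not separate $\chi^0$ from $\chi^1$. For types $D$ and $E$, Brotbek--de Oliveira--Rousseau \cite{BDR} state as an expectation that the lower limit defining $\eta$ is a limit; Theorem~\ref{T:eta} confirms this.

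Roulleau--Rousseau \cite{RR} obtained surfaces in $\PP^3$ of degree $d\geq13$ whose resolutions have big cotangent bundle. Degree $8$ is reached in \cite{ADW1,BIX}, using surfaces of Labs; \cite{BIX} notes that this also appears in Weiss's thesis. It is observed in \cite{ADW2} that singularities of type $A$ cannot give degree $5$.

Our proof for $d\geq7$ does not use the local computations. It adapts the method of Vojta \cite{Voj}, which Garcia-Fritz and Urz\'ua \cite{GU} applied to cyclic covers branched along tangent lines of a conic. The reduction of a linear system on an anticanonical rational surface by reflections, used in Section~\ref{S:linear}, is modelled on Harbourne's work \cite{Har}. We prove the version we need.

\section{Preliminaries}

\subsection{Star-shaped resolutions}\label{S:star}
We use the standard description of $Y$, due to Orlik--Wagreich \cite{OW} and Pinkham \cite{Pin}. There are a $\CC^*$-invariant morphism $x\colon Y\to\PP^1$, a rational function $z$ of weight $1$ with $\CC(Y)=\CC(x,z)$, and distinct points $x_1,\dots,x_N\in\CC$ with the following properties.

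Over a neighbourhood of $x_a$, the surface $Y$ agrees with the smooth toric surface with torus coordinates $(x-x_a,z)$ whose boundary is a chain $E_{a0},\dots,E_{a,\ell_a+1}$, where $E_{a0}$ corresponds to $E_0$ and
\[
\ord_{E_{aj}}(x-x_a)=\alpha_{aj},\qquad\ord_{E_{aj}}(z)=-\beta_{aj}.
\]
The curves $E_{a1},\dots,E_{a\ell_a}$ form arm $a$, and $E_{a,\ell_a+1}$ is not exceptional. Removing all $E_{aj}$ with $j\geq2$ from $Y$ leaves the total space $Y_0$ of $\sO_{\PP^1}(-b)$, with charts $(x,z)$ and $(x',z')=(1/x,x^bz)$.

We have $\alpha_{aj}\leq p_a$ and $\alpha_{aj}\beta_{a,j+1}-\alpha_{a,j+1}\beta_{aj}=1$. Hence the ratios $\beta_{aj}/\alpha_{aj}$, for $j\geq1$, increase strictly up to $q_a/p_a$.

\subsection{Regularity along invariant divisors}
Put $g=\prod_a(x-x_a)$ and $\tau=dx/g$. The next lemma is a form of the description of Klyachko's filtrations used in \cite{BIX}.

\begin{lemma}\label{L:regular}
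Let $f_0,\dots,f_m\in\CC(x)$.
\begin{enumerate}
\item The differential $z^k\sum_if_i\,(dz/z)^i\tau^{m-i}$ is regular along $E_0$ if and only if $f_i=0$ for all $i>k$.
\item Let $j\geq1$, $(\alpha,\beta)=(\alpha_{aj},\beta_{aj})$ and $u=(x-x_a)^\beta z^\alpha$. Then $z^k\sum_if_i\,(du/u)^i\tau^{m-i}$ is regular along $E_{aj}$ if and only if $\alpha\ord_{x_a}(f_i)+i\geq m+\beta k$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the generic point of $E_0$ the forms $dz,\tau$ are a basis of $\Omega_Y$, which gives (1). For (2), choose a monomial $\pi$ in $x-x_a$ and $z$ of order $1$ along $E_{aj}$. Then $du/u,d\pi$ is a basis at the generic point. Up to a unit, $\tau$ is $\alpha\,d\pi/\pi$ plus a constant multiple of $du/u$. So $du/u,\pi\tau$ is a basis as well, and the condition is $\ord_{E_{aj}}(z^kf_i)\geq m-i$.
\end{proof}

\section{Linear systems on marked surfaces}\label{S:linear}

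\subsection{Setup}
Let $\Delta$ be the negative section of the Hirzebruch surface $\FF_{N-2}$, and let $F$ be the class of a fibre. Fix $N$ fibres. A \emph{marked surface} $Z$ is obtained by successively blowing up points that lie on the strict transforms of these fibres and not on $\Delta$, with at least one point on each fibre.

Let $F_1,\dots,F_N\subset Z$ be the strict transforms of the fibres. Let $C_i$, for $i\in I_a$, be the total transforms of the exceptional curves over fibre $a$. With $\Gamma=\Delta+\sum_aF_a$ we have
\[
F_a\sim F-\sum_{i\in I_a}C_i,\qquad K_Z\sim-\Delta-\Gamma.
\]
An irreducible curve disjoint from $\Gamma$ is called \emph{interior}. The indices lying over one point of $\FF_{N-2}$ form a \emph{chain}, ordered by the sequence of blow-ups. If $i'$ is the successor of $i$ in a chain, then $C_i-C_{i'}$ is an interior curve, which we call a \emph{chain curve}.

Given integers $B$ and $t_i$, put $T_a=\{t_i:i\in I_a\}$, a multiset, and
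\[
D_r=r\Delta+BF-\sum_it_iC_i,\qquad W_r=H^0\big(Z\setminus\textstyle\bigcup_aF_a,\ \sO(D_r)\big).
\]
Thus $W_{r-1}\subset W_r$. Restricting to general fibres shows that $W_r=0$ for $r<0$. We call these data \emph{admissible} if the interior curves have a negative definite intersection matrix and $D_r$ has non-negative degree on each of them. This does not depend on $r$, and it forces the $t_i$ to be non-increasing along each chain.

\begin{proposition}\label{P:h}
For admissible data, $\dim W_r=h(r,B,T)$.
\end{proposition}

We assume admissibility throughout this section. In the notation of Definition~\ref{D:h}, put for $r\geq0$
\[
D_r^+=r\Delta+\Big(B-\sum_ac_a(r)\Big)F-\sum_a\sum_{i\in I_a}\big(t_i-c_a(r)\big)_+C_i,\qquad S_r=\sum_{i=0}^r(d_i+1).
\]
Note that $D_r^+\cdot\Delta=d_r$ and $D_r^+\cdot F_a\geq0$.

\begin{lemma}\label{L:plus}
For $r\geq0$ we have $W_r\simeq H^0(Z,D_r^+)$ and $\chi(D_r^+)=S_r\leq\dim W_r$. If $W_r\neq W_{r-1}$, then some member of $|D_r^+|$ does not contain $\Delta$, and hence $d_r\geq0$.
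\end{lemma}
\begin{proof}
Let a non-zero element of $W_r$ have order $l_a$ along $F_a$. It defines an effective divisor $G$ that contains no $F_a$ and has class
\[
D_r-\sum_al_aF_a\sim r\Delta+\Big(B-\sum_al_a\Big)F-\sum_a\sum_{i\in I_a}(t_i-l_a)C_i.
\]
The indices with $t_i<l_a$ form final segments of chains. Blowing these down shows that $\sum(l_a-t_i)_+C_i$ is contained in the fixed part of $|G|$. Remove it from $G$ and intersect with $F_a$ to get $r-\sum_{i\in I_a}(t_i-l_a)_+\geq0$, that is, $l_a\geq c_a(r)$. Hence $W_r=H^0(Z,D_r-\sum_ac_a(r)F_a)$. Removing the corresponding fixed part from this divisor leaves $D_r^+$. Elements outside $W_{r-1}$ give members that do not contain $\Delta$.

Riemann--Roch gives
\[
\chi(D_r^+)=\sum_{i=0}^r\Big(B-\sum_ac_a(r)-(N-2)i+1\Big)-\sum_a\sum_{t\in T_a}\binom{(t-c_a(r))_++1}2.
\]
Put $\varphi_a(l)=\sum_{t\in T_a}(t-l)_+$. Then $c_a(i)>l$ if and only if $i<\varphi_a(l)$, and $\varphi_a(l)\leq r$ for $l\geq c_a(r)$. Therefore
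\[
\sum_{i=0}^r\big(c_a(i)-c_a(r)\big)=\sum_{l\geq c_a(r)}\varphi_a(l)=\sum_{t\in T_a}\binom{(t-c_a(r))_++1}2,
\]
and so $\chi(D_r^+)=S_r$. Finally $h^2(D_r^+)=0$, because $(K_Z-D_r^+)\cdot F<0$.
\end{proof}

Since $D_0^+=d_0F$, we have $\dim W_0=(S_0)_+$. By induction, the formula
\begin{equation}\label{E:max}
\dim W_r=\max\{0,S_0,\dots,S_r\}
\end{equation}
therefore holds for all $r\geq0$, provided that $\dim W_r\leq S_r$ whenever $r>0$ and $W_r\neq W_{r-1}$.

\subsection{Nefness and vanishing}

\begin{lemma}\label{L:nef}
Let $M=r\Delta+dF-\sum\mu_iC_i$ be a $\QQ$-divisor with $r\geq0$ and with non-negative degree on every component of $\Gamma$. Suppose that the $\mu_i$ are non-negative and non-increasing along chains, and that $d\geq\sum_a\max_{i\in I_a}\mu_i$. Then $M$ is nef.
\end{lemma}
\begin{proof}
The hypotheses cover the components of $\Gamma$ and the exceptional curves. Any other irreducible curve has class $\Theta=u\Delta+vF-\sum n_iC_i$ with $u,n_i\geq0$. From $\Theta\cdot F_a\geq0$ we get $\sum_{i\in I_a}n_i\leq u$. Hence
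\[
M\cdot\Theta=r\,\Delta\cdot\Theta+du-\sum_i\mu_in_i\geq u\Big(d-\sum_a\max_{i\in I_a}\mu_i\Big)\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:vanishing}
Suppose that $r>0$ and $W_r\neq W_{r-1}$. Let $R\geq0$ be a $\QQ$-divisor supported on chain curves such that $M=D_r^++R$ is nef. Then $\dim W_r\leq\chi(D_r^++\lceil R\rceil)$.
\end{lemma}
\begin{proof}
Choose $G\in|D_r^+|$ not containing $\Delta$. Suppose first that $M$, and hence $G$, has degree $0$ on every component of $\Gamma$. Then $G$ is disjoint from $\Delta$. So it contains no $F_a$, and is disjoint from $\Gamma$. The effective nef divisor $G+R$ is then supported on interior curves, so it vanishes by negative definiteness. This contradicts $G\cdot F=r>0$.

Thus $M$ has positive degree on some component $\Gamma_0$ of the tree $\Gamma$. Define $\Gamma'$ by giving each component at distance $i$ from $\Gamma_0$ the coefficient $\epsilon^{i+1}$. For small rational $\epsilon>0$, the divisor $M+\Gamma'$ has positive degree on every component of $\Gamma$. It is therefore nef, and it is big because $(M+\Gamma')^2\geq(M+\Gamma')\cdot\Gamma'>0$. Its fractional part has simple normal crossing support.

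Put $D'=D_r^++\lceil R\rceil$. By Kawamata--Viehweg vanishing, the divisor $K_Z+\lceil M+\Gamma'\rceil\sim D'-\Delta$ has no higher cohomology. Since $\Delta\simeq\PP^1$ and $D'\cdot\Delta=d_r\geq0$, neither does $D'$. Hence $\dim W_r\leq h^0(D')=\chi(D')$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:h}}
Suppose that $d_0\geq0$. The largest multiplicity of $D_r^+$ over fibre $a$ is $\max T_a-c_a(r)$, so the last hypothesis of Lemma~\ref{L:nef} for $D_r^+$ is exactly $d_0\geq0$. Thus $D_r^+$ is nef whenever $W_r\neq W_{r-1}$. Lemma~\ref{L:vanishing} with $R=0$ now gives \eqref{E:max}, which is the assertion.

Suppose that $d_0<0$. We construct a second marking of $Z$. Over each fibre choose an index at which $t_i$ is maximal and which is the first of its chain, and call the corresponding class $C^a$. We may perform these $N$ blow-ups first; let $Z_1$ be the resulting surface. The class
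\[
\Sigma=\Delta+(N-2)F-\sum_aC^a
\]
satisfies $\Sigma^2=-2$ and $D_r\cdot\Sigma=d_0$.

On $Z_1$ the $F_a$ are $(-1)$-curves. Contracting them gives a $\PP^1$-bundle in which $\Delta$ is a section of self-intersection $2$, and the $F_a$ become points of $\Delta$. This bundle is $\FF_2$ or $\PP^1\times\PP^1$. In the first case its negative section misses $\Delta$, and so lifts to an interior curve of class $\Sigma$ on $Z$. As $D_r\cdot\Sigma<0$, this contradicts admissibility.

So $Z_1$ is the blow-up of $\PP^1\times\PP^1$ at $N$ points of a smooth curve of type $(1,1)$. Exchanging the two rulings gives a new marking of $Z$ with the same curves $\Delta,F_1,\dots,F_N$. Its fibre class is $F'=\Delta+\sum_a(F-C^a)-F=F+\Sigma$. The class $C^a$ is replaced by $C'^a=F'-(F-C^a)=C^a+\Sigma$, and the other $C_i$ are unchanged. In the new basis,
\[
D_r\sim(r+d_0)\Delta+\big(B+(N-2)d_0\big)F'-\sum_a(\max T_a+d_0)C'^a-\sum_{\text{other }i}t_iC_i.
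\]
Neither admissibility nor the dimension of the space of sections depends on the marking. The result follows by induction on $r$.\qed

\section{Computation of $\chi^0$ and $\chi^1$}

\subsection{Differentials as sections on a marked surface}\label{S:translate}
Fix $m$ and $k$. Introduce a variable $y$ by
\[
dz/z=(y-bx^{N-1})\,\tau.
\]
A rational symmetric differential of degree $m$ and weight $k$ is then uniquely of the form $\omega=z^kf\tau^m$, with $f\in\CC(x)[y]$ and $\deg_yf\leq m$. We regard $(x,y)$ and $(x',y')=(1/x,y/x^{N-2})$ as the charts of $\FF_{N-2}\setminus\Delta$.

For $1\leq j\leq\ell_a+1$ put
\[
y_{aj}=bx_a^{N-1}-g'(x_a)\beta_{aj}/\alpha_{aj}.
\]
The points $(x_a,y_{aj})$ are distinct. Let $Z$ be the marked surface with a chain of length $\alpha_{aj}$ over each of them. Assign to this chain the integers $\langle m+\beta_{aj}k,\alpha_{aj}\rangle$ in non-increasing order, and take $B=B_k$.

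\begin{lemma}\label{L:admissible}
These data are admissible. So are the data obtained by using only the points with $j=\ell_a+1$.
\end{lemma}
\begin{proof}
It suffices to show that every interior curve is a chain curve. Any other interior curve maps to a curve in $\FF_{N-2}$ that misses $\Delta$ and meets $x=x_a$ only in the points $(x_a,y_{aj})$. The image has an equation $y^n+\lambda(x)y^{n-1}+\cdots=0$ with $n\geq1$ and $\deg\lambda\leq N-2$. Thus $-\lambda(x_a)=\sum_jn_{aj}y_{aj}$, where $n_{aj}\geq0$ and $\sum_jn_{aj}=n$. Lagrange interpolation gives $\sum_a\lambda(x_a)/g'(x_a)=0$ and $\sum_ax_a^{N-1}/g'(x_a)=1$. We obtain the contradiction
\[
0=bn-\sum_{a,j}n_{aj}\frac{\beta_{aj}}{\alpha_{aj}}\geq n\Big(b-\sum_a\frac{q_a}{p_a}\Big)=ne>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:weights}
The map $\omega\mapsto f$ identifies $H^0(Y,S^m\Omega_Y)_k$ with $W_{r_k}$. Moreover,
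\[
\dim H^0(Y,S^m\Omega_Y)_k=h(r_k,B_k,T_k),\qquad\dim H^0(Y\setminus E,S^m\Omega_Y)_k=h(m,B_k,T_k').
\]
\end{proposition}
\begin{proof}
The polar divisor of $\omega$ is $\CC^*$-invariant, so we only have to consider $E_0$ and the components of fibres of $x$.

Regularity along the finite fibres with $g\neq0$ means that $f\in\CC[x,1/g,y]$. By Lemma~\ref{L:regular}, regularity along $E_0$ means that $\deg_yf\leq k$. Together with $\deg_yf\leq m$, this says that $f$ has a pole of order at most $r_k$ along $\Delta$.

Near $x=\infty$, the form $\tau$ is a unit times $x'^{N-2}dx'$. Also $dz'/z'=(y+bg/x-bx^{N-1})\tau$, where $g/x-x^{N-1}$ has degree at most $N-2$. Hence $dx'$ and $y'dx'$ form a basis of $\Omega_Y$ at the generic point of the fibre $x'=0$. Since $z=x'^bz'$, regularity there means that $f$ has a pole of order at most $B_k$ along the fibre at infinity of $\FF_{N-2}$.

Now fix $(a,j)$ and write $(\alpha,\beta)=(\alpha_{aj},\beta_{aj})$. In Lemma~\ref{L:regular}(2) we have $du/u=\alpha(y-\varphi(x))\tau$ for a polynomial $\varphi$ with $\varphi(x_a)=y_{aj}$. Let $w_i$ be the monomial valuation with $w_i(x-x_a)=i$ and $w_i(y-y_{aj})=1$. For $i\geq1$ it is unchanged if the coordinate $y-y_{aj}$ is replaced by $y-\varphi(x)$. So regularity along $E_{aj}$ means
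\begin{equation}\label{E:valuation}
w_\alpha(f)\geq m+\beta k.
\end{equation}
The valuation of the $i$th exceptional curve over $(x_a,y_{aj})$ is $w_i$. If $t_1,\dots,t_\alpha$ are the integers on this chain, membership in $W_r$ thus requires $w_i(f)\geq t_1+\dots+t_i$ for all $i\leq\alpha$. The case $i=\alpha$ is \eqref{E:valuation}, and it implies the others. Indeed, suppose that a monomial $(x-x_a)^l(y-y_{aj})^n$, with $l\in\ZZ$ and $n\geq0$, satisfies \eqref{E:valuation}. The numbers $t_i-l$ are all non-negative or all non-positive, so
\[
n\geq(m+\beta k-\alpha l)_+=\sum_{i'=1}^\alpha(t_{i'}-l)_+\geq t_1+\dots+t_i-il.
\]

This proves the first assertion. On $Y\setminus E$ we drop the conditions along $E_0$ and along the $E_{aj}$ with $j\leq\ell_a$. Both dimension formulae now follow from Lemma~\ref{L:admissible} and Proposition~\ref{P:h}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof_main}
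Proposition~\ref{P:weights} gives the formula for $\chi^0$. For $\chi^1$ it remains to compute the Euler characteristic of $S^m\Omega_Y$ in weight $k$.

On $Y_0$, the weight $k$ part of $x_*S^m\Omega_{Y_0}$ is filtered by the degree in $dz$, with quotients $\sO_{\PP^1}(bk-2(m-i))$ for $0\leq i\leq r_k$. Its Euler characteristic is $\sum_{i=0}^{r_k}(bk-2m+2i+1)$.

We recover $Y$ from $Y_0$ through an increasing sequence of open sets. For each $a$ and $j=1,\dots,\ell_a$ in turn, we add the part of $E_{a,j+1}$ that lies in the toric chart centred at $E_{aj}\cap E_{a,j+1}$. This chart has coordinates $u,v$ of weights $\alpha_{a,j+1}$ and $-\alpha_{aj}$, and the added curve is the affine line $v=0$. The local cohomology of $S^m\Omega_Y$ along this line is concentrated in degree $1$, where it has the basis
\[
u^iv^{-l}(du)^n(dv)^{m-n}\qquad(i\geq0,\ l\geq1,\ 0\leq n\leq m).
\]
By the local cohomology sequences, passing from $Y_0$ to $Y$ lowers the Euler characteristic in weight $k$ by $\nu_k$. Since $H^2(Y,S^m\Omega_Y)=0$, the formula for $\chi^1$ follows.

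Finally, suppose that $|k|$ exceeds the stated bounds. For $T_k'$ we have $c_a(i)=\lceil(m+q_ak-i)/p_a\rceil$, and hence $|d_i-ek|\leq N(m+1)$ for $0\leq i\leq m$. If $k<0$, all these $d_i$ are negative. Then there are no sections by Lemma~\ref{L:plus}, and also $\nu_k=0$.

If $k>0$, these $d_i$ are positive. Moreover $\alpha_{aj}c_a(i)-\beta_{aj}k\geq k/p_a\geq m$ for $1\leq j\leq\ell_a$ and $i\leq m$. So $T_k$ gives the same $c_a(i)$ as $T'_k$, and both values of $h$ equal $\sum_{i=0}^m(d_i+1)$. The summand for $\chi^0$ thus vanishes. In this range the summand for $\chi^1$ is a quasi-polynomial in $k$. It vanishes for large $k$ because $\chi^1$ is finite, so it vanishes throughout the range.\qed

\begin{example}
For $A_2$ take $b=2$ and the arms $(2,1),(1,0),(1,0)$, and let $m=3$. The weights $1,2,3,4$ contribute $1,5,1,1$ to $\chi^0$. The weights $-2,\dots,2$ contribute $1,1,7,7,2$ to $\chi^1$. Thus $\chi^0=8$ and $\chiloc=26$, in agreement with \cite{BIX}. For $D_4$ and $m=2$ one finds $\chi^0=2$ and $\chi^1=16$.
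\end{example}

\section{Singularities of types $D$ and $E$}\label{S:DE}
Here $X=\CC^2/G$ for a non-cyclic finite subgroup $G\subset\mathrm{SL}_2(\CC)$. We write $\mu=\sum_ap_a-2$ for the number of exceptional curves, and put
\[
\kappa=\sum_a\frac1{p_a}-1=\frac4{|G|}.
\]

\subsection{Proof of Theorem~\ref{T:DE}}
We have $(\alpha_{aj},\beta_{aj})=(j,j-1)$ for $1\leq j\leq p_a$. Put $n=k-m$. The integers on the chain $(a,j)$ of Section~\ref{S:translate} have mean $k-n/j$. Writing $c_a(i)=k-g_a(i)$, we get
\[
g_a(i)=\max\Big\{\gamma\in\ZZ:\sum_{j=1}^{p_a}(j\gamma-n)_+\leq i\Big\},\qquad d_i=-i-n+\sum_ag_a(i).
\]

\emph{Sections on $Y$ for $n<0$.} We always have $g_a(i)\leq2(i+p_an)/(p_a(p_a+1))$. Since $\sum_a2/(p_a(p_a+1))\leq1$ and $\sum_a2/(p_a+1)>1$, all $d_i$ are negative. By Lemma~\ref{L:plus} there are no non-zero sections.

\emph{Sections on $Y$ for $n\geq0$.} For $\gamma\geq0$, the positive terms $j\gamma-n$ are those with the largest indices. It follows that $g_a(i)=\lfloor\gamma_{p_a}(i,n)\rfloor$, and so $d_i+1=\psi(i,n)$. We show that \eqref{E:max} holds, even though $d_0$ may be negative.

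Suppose that $r>0$ and $W_r\neq W_{r-1}$, so that $d_r\geq0$. Let $M$ be obtained from $D_r^+$ by replacing the multiplicities on each chain by their mean. On the chain $(a,j)$ this mean is $(g_a(r)-n/j)_+$. Since the multiplicities of $D_r^+$ are non-increasing along chains, $R=M-D_r^+$ is an effective combination of chain curves.

The coefficient of $F$ in $M$ is $d=r+d_r=\sum_ag_a(r)-n$. The largest multiplicity over fibre $a$ is $\mu_a=(g_a(r)-n/p_a)_+\leq r/p_a$. If all three $\mu_a$ are positive, then $\sum\mu_a=d-\kappa n\leq d$. Otherwise $\sum\mu_a\leq r/2+r/2\leq d$. So $M$ is nef by Lemma~\ref{L:nef}.

On a chain with mean $\bar\mu$, the multiplicities of $D_r^++\lceil R\rceil$ are $\lfloor i\bar\mu\rfloor-\lfloor(i-1)\bar\mu\rfloor$. These are a permutation of the multiplicities of $D_r^+$, so the two divisors have the same Euler characteristic. Lemma~\ref{L:vanishing} gives $\dim W_r\leq S_r$, and \eqref{E:max} follows.

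The integer $\psi(0,n)=\theta(n)$ is at least $\kappa(n+1)-1>-1$, so it is non-negative. We conclude that
\begin{equation}\label{E:H}
\dim H^0(Y,S^m\Omega_Y)_{m+n}=H(m,n):=\max_{0\leq r\leq m}\sum_{i=0}^r\psi(i,n)\qquad(n\geq0).
\end{equation}

\emph{Sections on $Y\setminus E$.} These are the $G$-invariant symmetric differentials on $\CC^2$, and the weight is half the total degree. The case $m=0$ of \eqref{E:H} gives $\dim(S^{2l}\CC^2)^G=\theta(l)$. By the Clebsch--Gordan formula, for $2n+m\geq0$ the part of weight $m+n$ has dimension
\[
\dim\big(S^{2n+m}\CC^2\otimes S^m\CC^2\big)^G=\sum_{l=|n|}^{m+n}\theta(l),
\]
and it is zero otherwise. If $n\geq(p_3-1)i$, then $\gamma_{p_a}(i,n)=(i+n)/p_a$ for all $a$, so $\psi(i,n)=\theta(i+n)$. Hence the weights with $n\geq(p_3-1)m$ do not contribute to $\chi^0$. This proves the first formula.

\emph{The formula for $\chiloc$.} For any finite $G\subset\mathrm{SL}_2(\CC)$, Blache's theorem \cite{Bla} (see \cite[(1.7)--(1.9)]{ADW2}) reads
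\begin{equation}\label{E:blache}
\chiloc(s,m)=\Big(\mu+1-\frac1{|G|}\Big)\Big(\frac{m^3}6+\frac{m^2}2+\frac m4-\frac1{12}\Big)+\frac1{|G|}\sum_{\sigma\in G\setminus\{1\}}\frac{\tr S^m\sigma}{\det(1-\sigma)}.
\end{equation}
Each $\sigma\neq\pm1$ fixes exactly two points of $\PP^1$. In our case the fixed points form three orbits, with cyclic stabilizers of orders $2p_a$. So the contribution of the elements $\sigma\neq\pm1$ is half the sum of the corresponding contributions for the $A_{2p_a-1}$. The contribution of $-1$ and the polynomial term match because
\[
\frac1{|G|}=\frac12\Big(\sum_a\frac1{2p_a}-\frac12\Big),\qquad\mu+1=\frac12\Big(\sum_a2p_a-2\Big).
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{T:eta}}
For real $i,n\geq0$ put $\delta(i,n)=-i-n+\sum_a\gamma_{p_a}(i,n)$. This function is concave, piecewise linear and homogeneous of degree $1$, with $\delta(0,n)=\kappa n$. At integer points we have $\delta-2<\psi\leq\delta+1$.

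\emph{Asymptotics.} For fixed $n$, the set of $i$ with $\delta(i,n)\geq0$ is an interval starting at $0$. Hence $H(m,n)=\sum_{i=0}^m\delta(i,n)_++O(m)$, uniformly in $n$. Also $\theta(l)=\kappa l+O(1)$. In Theorem~\ref{T:DE}, the terms with $n<0$ therefore contribute $\kappa m^3/8+O(m^2)$. By homogeneity, those with $n\geq0$ contribute
\[
\frac{m^3}3\int_0^{p_3-1}\big(\kappa(1+\xi)-\delta(1,\xi)_+\big)\,d\xi+O(m^2).
\]
Subtracting from \eqref{E:blache} gives $\chi^1(s,m)=\frac16\eta(s)m^3+O(m^2)$, with
\begin{equation}\label{E:eta}
\eta(s)=\mu+1-\kappa p_3^2+2\int_0^{p_3-1}\delta(1,\xi)_+\,d\xi.
\end{equation}

In type $E$, the non-negative part of the graph of $\delta(1,\xi)$ on $[0,p_3-1]$ is the polygonal line with the vertices listed below. The stated values follow.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|c}
&\kappa&\text{vertices}&\eta\\\hline
E_6&\frac16&(\frac47,0),\ (1,\frac15),\ (2,\frac12)&\frac{44}7\\
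E_7&\frac1{12}&(\frac{34}{37},0),\ (1,\frac1{35}),\ (2,\frac3{14}),\ (3,\frac13)&\frac{276}{37}\\
E_8&\frac1{30}&(\frac{17}{11},0),\ (2,\frac1{18}),\ (4,\frac16)&\frac{95}{11}
\end{array}
\]

In type $D_\mu$ put $p=\mu-2$. Then $\kappa=1/p$ and $\delta(1,\xi)=\gamma_p(1,\xi)-(1-\xi)_+/3$. The graph of $\gamma_p(1,\xi)$ on $[0,p-1]$ has the vertices $v_i=\frac2{i(i+1)}(p-i,1)$ for $1\leq i\leq p$. The vertex $v_i$ lies on or below the line $\xi+3\gamma=1$ if and only if $i(i+3)\geq2\mu+2$. So, with $j$ as in the theorem, the graph meets this line on the segment from $v_j$ to $v_{j-1}$, at the point
\[
v=(1-3\gamma_*,\gamma_*),\qquad\gamma_*=\frac{2(j+1)}{j(2\mu+3-j)}.
\]
The shoelace formula turns \eqref{E:eta} into
\begin{align*}
\eta(D_\mu)&=\mu-\gamma_*+\sum_{i=2}^{j-1}\det(v_{i-1},v_i)+\det(v_{j-1},v)\\
&=\mu+\sum_{i=2}^{j-1}\frac4{i^2(i^2-1)}+\frac2{j^2(j-1)}-\frac{2(j+1)^2}{j^2(2\mu+3-j)}.
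\end{align*}
By induction on $j\geq2$, the two middle terms add up to $1-\sum_{i=1}^{j-1}2/(i^2(i+1)^2)$.

\emph{Quasi-polynomiality.} Set $H(-1,n)=0$ and
\[
\varepsilon(r,n)=H(r,n)-H(r-1,n)=\Big(\min_{0\leq l\leq r}\sum_{i=r-l}^r\psi(i,n)\Big)_+.
\]
We claim that $l$ may be restricted to a range bounded independently of $r$ and $n$. If $\delta(r,n)<0$, then $l=0$ already gives the value $0$. So assume $\delta(r,n)\geq0$, and note that $\psi(i,n)<0$ implies $\delta(i,n)<1$.

Unless $s$ is of type $D_4$, we have $\delta(1,0)<0$. Then there is $\lambda>0$ such that $\delta(i,n)\geq0$ exactly for $i\leq\lambda n$, and concavity gives $\delta(i,n)\geq\kappa(\lambda n-i)/\lambda$ in this range. Negative terms $\psi(i,n)$ with $i\leq r$ thus occur only for $i>r-\lambda/\kappa$, which proves the claim. For $D_4$ we have $\psi(i,n)\geq0$ if $n\geq1$, while $\psi(i,0)$ runs periodically through $1,0,-1$. So the claim holds there too.

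Consequently $\varepsilon$, like $\theta$, is a non-negative function definable in Presburger arithmetic. By Theorem~\ref{T:DE}, the function $\chi^0(s,m)$ is then a difference of two counting functions of Presburger-definable families of finite sets, parametrized by $m$. Such counting functions are quasi-polynomials for large $m$; see Woods \cite{Woo}. Since $\chiloc$ is a quasi-polynomial by \eqref{E:blache}, the same holds for $\chi^1$.\qed

\section{Explicit surfaces with big cotangent bundle}\label{S:surfaces}

\subsection{The sextic}
We regard $\Phi$ and $\Psi=\Phi-cL^3$ as forms of degree $6$ in $x,y,V$, where $V$ has weight $2$. They define curves in $\PP(1,1,2)$. We write $t=x/y$.

\begin{lemma}\label{L:curves}\leavevmode
\begin{enumerate}
\item The curve $\Phi=0$ has exactly two singular points. They are given by $V=xy=0$ and are of type $A_4$.
\item The only multiple zero of the binary sextic $\Phi(q)$ is a triple zero at $x=0$.
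\item The binary sextic $\Psi(q)$ has six distinct zeros.
\item All singular points of the curve $\Psi=0$ are of type $A$, and at least two are of type $A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The discriminant of $\Phi$ with respect to $V$ is $256x^5y^5(x^2-11xy-y^2)$. The curve is smooth over its simple zeros. Where $xy=0$ we have $\Phi=V^2(V+P)$, which has exactly a double root. As the discriminant vanishes to order $5$, that point is of type $A_4$.

(2) We have $\Phi(q)=8x^3(49x^3-77x^2y+25xy^2+5y^3)$, and the cubic factor is squarefree.

(3) Reduce modulo the prime above $11$ at which $\sqrt5\equiv4$. Then $L\equiv-4P$ and $c\equiv7$, so for $y=1$ we get $\Psi(q)\equiv4f$ with $f=t^6+t^4-t^3+6t^2+2$. We have $f(0)\neq0$ and $f'=6t(t^4-3t^2+5t+2)$. The Euclidean algorithm for $f$ and the quartic factor has the monic remainders $t^3+t^2+7t+1$, $t^2+7$ and $1$. So $f$ is squarefree.

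(4) The coefficient of $V^3$ in $\Psi$ is $c'=1-c(13+5\sqrt5)^3\approx-0.75$, which is non-zero. Over $P=0$ we have $\Psi=c'V^3+(2AQ-A^2)V$. This has three distinct roots, so the curve is smooth there.

Elsewhere we normalize $P=1$. Then $A^2+Q^2=1$, so $V$ and $\zeta=Q+\sqrt{-1}A\in\CC^*$ are coordinates. In them,
\begin{gather*}
\Psi=\lambda_+\zeta^2+\Psi_0+\lambda_-\zeta^{-2},\\
\lambda_\pm=\tfrac14\big(V-1\mp2\sqrt{-1}\,V\big),\qquad\Psi_0=V^3+V^2+\tfrac12(1-V)-cL^3.
\end{gather*}
As a quadratic polynomial in $\zeta^2$, the function $\zeta^2\Psi$ has discriminant
\[
\mathcal D(V)=\Psi_0^2-\tfrac14(5V^2-2V+1).
\]
This is non-zero, since $5V^2-2V+1$ is not a square. The $\lambda_\pm$ have no common zero, so $\lambda_+\lambda_-\neq0$ at every singular point. Completing the square shows that all singular points are of type $A$. It also shows that a triple root of $\mathcal D$ with $\lambda_+\lambda_-\neq0$ gives two points of type $A_2$.

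To find such a root, substitute
\[
V=\frac u{u^2+u-1},\qquad\rho=\frac{u^2+1}{2(u^2+u-1)}.
\]
Then $\rho^2=4\lambda_+\lambda_-$ and $\mathcal D=(\Psi_0+\rho)(\Psi_0-\rho)$, and we have
\[
\Psi_0+\rho=V^3\big(u^2(u+2)+c\Lambda^3\big),\qquad\Lambda=4u-4/u-9-5\sqrt5.
\]
At $u_0=\sqrt5-3$, the function $\Lambda$ and its first three derivatives take the values
\[
-18,\qquad\tfrac12(15+3\sqrt5),\qquad9+4\sqrt5,\qquad\tfrac14(141+63\sqrt5).
\]
Hence $c\Lambda^3$ and its first three derivatives take the values
\[
44-20\sqrt5,\qquad14\sqrt5-30,\qquad14-6\sqrt5,\qquad81c(83+35\sqrt5).
\]
The first three are the negatives of the corresponding values for $u^2(u+2)$, while both third derivatives are positive. So $u^2(u+2)+c\Lambda^3$ vanishes to order exactly $3$ at $u_0$. Since $V$, $\rho$ and $dV/du$ are finite and non-zero at $u_0$, we have found the required root.
\end{proof}

\begin{proposition}\label{P:sextic}
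The singular locus of $X_6$ consists of eight points of type $E_8$, two points of type $D_4$, four points of type $A_2$, and possibly further points of type $A$.
\end{proposition}
\begin{proof}
Put $V=q+w^2$ and $U=L(V)+z^2$, so that the equation is $\Phi(V)=cU^3$. On the line $x=y=0$ it becomes $w^6=c((13+5\sqrt5)w^2+z^2)^3$, which has six distinct roots because $c'\neq0$. On the line $z=w=0$ it becomes $\Psi(q)=0$, which has six distinct roots by Lemma~\ref{L:curves}(3). So $X_6$ is smooth at its points on these lines. Elsewhere we work in the chart $y=1$ with coordinate $t$, or in the analogous chart $x=1$.

\emph{Points with $zw\neq0$.} Here $t,U,V$ are local coordinates. The singular points are those with $U=0$ that lie over a singular point of $\Phi=0$. By Lemma~\ref{L:curves}(1) they are of type $E_8$. They have $(x,y,z^2,w^2)=(0,1,4,1)$ or $(1,0,4,-7)$, so there are eight of them.

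\emph{Points with $w=0$ and $z\neq0$.} Here $t,U,w$ are local coordinates. A singular point has $U=0$ and lies over a multiple zero of $\Phi(q)$. So $t=0$, $V=-1$ and $z^2=17+5\sqrt5$, which gives two points. There $\partial\Phi/\partial V=1$, so the equation has the form $(\text{unit})\,w^2+(\text{unit})\,t^3=cU^3$. This is of type $D_4$.

\emph{Points with $z=0$ and $w\neq0$.} Here $t,V,z$ are local coordinates, and the equation is $\Psi=cz^2(3L^2+3Lz^2+z^4)$. The singular points are those over the singular points of $\Psi=0$. At such a point $L\neq0$, for otherwise it would be a singular point of $\Phi=0$, where $L=-4P\neq0$. So the surface singularity has the same type as the curve singularity. By Lemma~\ref{L:curves}(3), no singular point of $\Psi=0$ lies on $V=q$, so each has two preimages. Now apply Lemma~\ref{L:curves}(4).
\end{proof}

\subsection{Proof of Theorem~\ref{T:big}}
\emph{Degree $6$.} By Proposition~\ref{P:sextic}, the minimal resolution of $X_6$ is of general type, with $c_2-c_1^2=84$. Since $\eta\geq0$ for every singularity, Theorem~\ref{T:eta} gives
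\[
\sum_s\eta(s)\geq8\cdot\frac{95}{11}+2\cdot4+4\cdot\frac{67}{36}=84+\frac{53}{99}.
\]
So \eqref{E:criterion} holds, and the cotangent bundle is big.

\emph{Degree $d\geq7$.} No three of the lines $l_i=x-iy+i^2z=0$ are concurrent. Their union $D$ therefore has normal crossings, and all singularities of $X_d$ are of type $A_{d-1}$. In the chart $z=1$ consider the differential
\[
\omega=dx^2+dy\,(x\,dy-y\,dx),
\]
which is a section of $S^2\Omega_{\PP^2}(4)$. For every $i$ we have
\[
\omega=dl_i\,\big(dx+(i-y)\,dy\big)+l_i\,dy^2.
\]
So $\omega/\prod_il_i$ is a section of $S^2\Omega_{\PP^2}(\log D)\otimes\sO(4-d)$ away from finitely many points, and hence everywhere.

Let $Y$ be the minimal resolution of $X_d$, and let $\mathcal H$ be the pull-back of the hyperplane class. The reduced preimage $D_Y$ of $D$ has normal crossings, and it is the support of the divisor of $w$. Logarithmic forms pull back to logarithmic forms, and $S^2\Omega_Y(\log D_Y)\otimes\sO(-2D_Y)\subset S^2\Omega_Y$. Thus $w^2\omega/\prod_il_i$ defines an injection
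\[
\sO_Y\big((d-6)\mathcal H\big)\longrightarrow S^2\Omega_Y.
\]
On $\PP(\Omega_Y)$, with tautological class $\xi$, the class $2\xi-(d-6)\mathcal H$ is therefore effective. Since $\mathcal H$ is big on $Y$, the class $\xi+n\mathcal H$ is big for large $n$. As $d>6$, the class $\xi$ is a positive combination of these two, and so it is big.

\emph{Degree $5$.} The minimal resolution of a quintic with ADE-singularities has $c_2-c_1^2=50$ and $h^{1,1}=45$. It thus has at most $44$ exceptional curves. Every ADE-singularity with $\mu$ exceptional curves satisfies $\eta\leq9\mu/8$. In type $A$ this follows from $\eta(A_n)<n$. In type $D$, Theorem~\ref{T:eta} gives $\eta<\mu+\frac12$ with $\mu\geq4$, and in type $E$ it is seen from the three values. Hence $\sum_s\eta(s)\leq99/2<50$, and \eqref{E:criterion} fails.\qed

\end{document}
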